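\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Cumulants of All Orders and the Gaussian Limit\\ of von Neumann Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the von Neumann entropy of an $m$-dimensional subsystem in a random pure state of dimension $mn$. We give an explicit, non-recursive formula for every moment of $S$. We deduce that, uniformly in $2\leq m\leq n$, the cumulant of order $l\geq2$ equals
\begin{equation*}
(-1)^{l}\frac{m^{2}-1}{(mn)^{l}}\left(P_{l}\left(\frac{m}{n}\right)+O\left(\frac{1}{mn}\right)\right),
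\end{equation*}
where $P_l$ is an explicit polynomial that is positive on $[0,1]$. This proves Wei's conjecture on the size of the cumulants and the Gaussian conjecture of O'Rourke and Wei. We further show that the distance to the Gaussian law has exact order $1/m$, and we find every $L^p$ norm of the fluctuation, $p\geq2$, up to absolute constant factors.
\end{abstract}

\maketitle

\section{Background and the Results}
Draw a unit vector uniformly from $\mathbb{C}^{m}\otimes\mathbb{C}^{n}$, where $m\leq n$, and put
\begin{equation*}
N=mn,\qquad c=m/n,\qquad \alpha=n-m.
\end{equation*}
The eigenvalues of the reduced density matrix on $\mathbb{C}^m$ form the fixed-trace ensemble~\cite{Page}
\begin{equation*}
f(\bm{\lambda})\propto\delta\Big(1-\sum_{i=1}^{m}\lambda_{i}\Big)\prod_{i<j}(\lambda_{i}-\lambda_{j})^{2}\prod_{i=1}^{m}\lambda_{i}^{\alpha}.
\end{equation*}
We study the von Neumann entropy $S=-\sum_{i}\lambda_{i}\ln\lambda_{i}$, its cumulants $\kappa_l[S]$, and its standardized version $X=(S-\E S)/\sqrt{\kappa_2[S]}$.

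Page~\cite{Page} predicted the mean
\begin{equation}\label{eq:page}
\E S=\psi_{0}(N+1)-\psi_{0}(n)-\frac{m+1}{2n},
\end{equation}
where $\psi_j=(\ln\Gamma)^{(j+1)}$ are the polygamma functions, and proofs followed in~\cite{Mean}. The variance
\begin{equation}\label{eq:vpo}
\kappa_2[S]=-\psi_{1}(N+1)+\frac{m+n}{N+1}\psi_{1}(n)-\frac{(m+1)(m+2n+1)}{4n^{2}(N+1)}
\end{equation}
was conjectured by Vivo-Pato-Oshanin~\cite{VPO} and proved by Wei~\cite{Wei17}. The third cumulant is due to Bianchi-Don\`a~\cite{BD} and Wei~\cite{Wei20}, and the fourth to Huang-Wei-Collaku~\cite{HWC}. The closest work to ours is that of Huang-Wei~\cite{HW}. They give a recursive algorithm that produces the cumulant of any prescribed order, carry it out to order six, and identify the terms of highest polygamma order for general $l$. More recently, Huang-Wei-Wei-Forrester~\cite{HWWF} rederived the mean from the Toda equation and proposed integrable systems as a route to higher orders.

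Two conjectures involving all orders were made in~\cite{Wei20} for the limit $n\to\infty$ with $c\in(0,1]$ fixed. The first, due to O'Rourke and Wei, is that $X$ converges to a standard Gaussian. The second is that $\kappa_l[S]=\Theta(n^{2-2l})$ for all $l\geq4$. For $c<1$, the first can be extracted from general central limit theorems for linear statistics, such as~\cite[Thm.~4.2]{LP}. That theorem requires a bounded derivative, which $x\ln x$ lacks on the spectrum when $c=1$, and it provides neither rates nor higher cumulants.

Our first result extends~(\ref{eq:vpo}) to all orders in one formula. Write $(x)_k=x(x+1)\cdots(x+k-1)$, and let $[s^a]$ extract the coefficient of $s^a$. For a free variable $y$, set
\begin{equation*}
\nu=n+s,\qquad \gamma(s)=\exp\Big(ys+\sum_{j\geq2}\psi_{j-1}(n)\frac{s^{j}}{j!}\Big).
\end{equation*}
For $a\geq0$ and $k\geq1$, define
\begin{equation}\label{eq:G}
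\G_{a,k}=[s^a]\,\frac{1}{k!}\begin{pmatrix}
(-1)^{k}(-m)_{k}(-\nu)_{k} & k\,\gamma(s)(m)_{k}(\nu)_{k}\\[1mm]
(-1)^{k-1}k\,\gamma(s)^{-1}(1-m)_{k-1}(1-\nu)_{k-1}\quad & (m)_{k}(\nu)_{k}
\end{pmatrix}.
\end{equation}
Finally, let
\begin{equation}\label{eq:R}
R_{l}=\sum_{q=1}^{l+1}(-1)^{q}\sum\left(\G_{a_{1},k_{1}}\cdots\G_{a_{q},k_{q}}\right)_{11},\qquad K_l=(l-1)!\,(R_l-R_{l-1}).
\end{equation}
The inner sum is over integers $a_i\geq0$, $k_i\geq1$ with $\sum a_i=l$, $\sum k_i=l+1$, and $a_1+\dots+a_j\geq k_1+\dots+k_j$ for all $j<q$. Its range is finite and depends on $l$ alone.

\begin{theorem}\label{th:exact}
For all $1\leq m\leq n$ and $l\geq1$,
\begin{equation}\label{eq:exact}
\E\left(y-\psi_{0}(n)-S\right)^{l}=\sum_{j=0}^{l}\frac{l!\,\Gamma(N)}{j!}\Big(\frac{1}{\Gamma}\Big)^{(j)}\!(N+l)\;\frac{\partial^{j}}{\partial y^{j}}\,[t^l]\exp\Big(\sum_{i=1}^{l}K_i\frac{t^i}{i!}\Big).
\end{equation}
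\end{theorem}

For the next result, let $L=1+cw(1-w)/2$, and define for $l\geq2$ the polynomial
\begin{equation}\label{eq:P}
P_{l}(c)=\frac{(l-2)!}{4}\,[w^{l-2}]\,\frac{(2-c+cw)(1+cw-cw^{2}-cw^{3})(1+w)^{l-1}}{(1+cw)\,L^{l+1}}.
\end{equation}

\begin{theorem}\label{th:asym}
For every $l\geq2$, the polynomial $P_l$ is strictly positive on $[0,1]$, and for all $2\leq m\leq n$,
\begin{equation}\label{eq:asym}
\kappa_{l}[S]=(-1)^{l}\,\frac{m^{2}-1}{N^{l}}\left(P_{l}(c)+O(1/N)\right).
\end{equation}
The implied constant depends only on $l$.
\end{theorem}

Both conjectures of~\cite{Wei20} follow, the first by the method of moments. The first three polynomials are
\begin{equation*}
P_2=\frac{2-c}{4},\qquad P_3=\frac{4-5c+2c^2}{4},\qquad P_4=\frac{24-48c+44c^2-15c^3}{8},
\end{equation*}
in agreement with the leading terms of the exact formulas in~\cite{Wei17,Wei20,HWC}.

Estimates at fixed order leave open the speed of convergence and the tails. The last two results settle both in all dimensions. We write $\lesssim$, $\gtrsim$, and $\asymp$ for inequalities up to absolute constants, $\|\cdot\|_p$ for the $L^p$ norm, and $\Phi$ for the standard Gaussian distribution function.

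\begin{theorem}\label{th:BE}
For all $2\leq m\leq n$,
\begin{equation*}
\frac1m\lesssim\sup_{x}\left|\Pb(X\leq x)-\Phi(x)\right|\leq d_{\rm TV}\big(X,\mathcal{N}(0,1)\big)\lesssim\frac1m.
\end{equation*}
In particular, $X$ is asymptotically Gaussian if and only if $m\to\infty$.
\end{theorem}

\begin{theorem}\label{th:Lp}
For all $2\leq m\leq n$ and $2\leq p\leq mn$,
\begin{equation}\label{eq:Lp}
\|S-\E S\|_{p}\asymp\frac{\sqrt{p}}{n}+\frac{p}{mn}\ln\left(2+\frac{p}{n}\right).
\end{equation}
\end{theorem}

For $p\geq mn$ the norm stays of order $\ln m$, because $0\leq S\leq\ln m$. Markov's inequality, with $p$ a small multiple of the minimum below, turns~(\ref{eq:Lp}) into
\begin{equation*}
\Pb\left(|S-\E S|\geq t\right)\leq2\exp\left(-\frac1C\min\left\{n^{2}t^{2},\frac{mnt}{\ln(2+mt)}\right\}\right)
\end{equation*}
with an absolute constant $C$. This improves the exponent of order $mnt^2/\ln^2m$ obtained by Hayden-Leung-Winter~\cite{HLW}.

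Theorem~\ref{th:exact} is proved in Sec.~\ref{sec:exact} and Theorem~\ref{th:asym} in Sec.~\ref{sec:asym}. Theorems~\ref{th:BE} and~\ref{th:Lp} are proved in Sec.~\ref{sec:gauss}, using estimates collected in the Appendix.

\section{Cumulants of the Induced Entropy in the Laguerre Ensemble}\label{sec:exact}
\subsection{Moment Relation}
Let $\Y$ be an $m\times n$ matrix of independent standard complex Gaussians. The eigenvalues of $\W=\Y\Y^\dag$ have the Laguerre density
\begin{equation*}
g(\bm{\theta})\propto\prod_{i<j}(\theta_{i}-\theta_{j})^{2}\prod_{i=1}^{m}\theta_{i}^{\alpha}\e^{-\theta_{i}}.
\end{equation*}
The trace $r=\sum_i\theta_i$ is gamma distributed with shape $N$, and $\bm\lambda=\bm\theta/r$ has density $f$ and is independent of $r$. As in~\cite{Page,Wei17,HW}, we pass to the induced entropy $T=\sum_i\theta_i\ln\theta_i$. With $b=y-\psi_0(n)$, put
\begin{equation*}
T_b=T+br=r\,(\ln r+b-S).
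\end{equation*}
Since $\E[r^l\ln^jr]=\Gamma^{(j)}(N+l)/\Gamma(N)$, independence gives
\begin{equation*}
\E T_b^{l}=\frac{1}{\Gamma(N)}\sum_{j=0}^{l}\frac{\Gamma^{(j)}(N+l)}{j!}\,\partial_b^{j}\,\E(b-S)^{l}.
\end{equation*}
On polynomials in $b$, the operator $\Gamma(N+l+\partial_b)$ is inverted by the Taylor series of $1/\Gamma$ at $N+l$. Hence~(\ref{eq:exact}) will follow from
\begin{equation}\label{eq:KT}
\kappa_l[T_b]=K_l.
\end{equation}

For a formal variable $t$, let $\langle\,\cdot\,\rangle_t=\E[\,\cdot\;\e^{tT_b}]/\E[\e^{tT_b}]$. At each order in $t$, the integral of $\sum_i\partial_{\theta_i}(\theta_i\,g\,\e^{tT_b})$ vanishes. This says that $N-\langle r\rangle_t+t\langle T_b+r\rangle_t=0$, that is,
\begin{equation*}
\sum_{l\geq1}\kappa_l[T_b]\frac{t^l}{(l-1)!}=(1-t)\langle r\rangle_t-N.
\end{equation*}
It therefore suffices to prove
\begin{equation}\label{eq:goal}
\langle r\rangle_t=\sum_{l\geq0}R_l\,t^l.
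\end{equation}

\subsection{Calculation of the Induced Cumulants}
Consider the weights $\omega_s(x)=x^{\alpha+s}\e^{-x+bs}$. The one-particle weight of $\langle\,\cdot\,\rangle_t$ is $\omega_{tx}(x)$, a Laguerre weight whose parameter depends linearly on $x$. We will construct its orthogonal polynomial by making the same substitution in the matrix of Fokas-Its-Kitaev~\cite{FIK}. That matrix was used for traces of integer powers of $\W$ in~\cite{GGR}, and differentiation in $\alpha$ is also a central device in~\cite{HW}.

By Rodrigues' formula, the monic orthogonal polynomials of $\omega_s$ satisfy
\begin{gather*}
\pi_k(x;s)=\sum_{j=0}^{k}\frac{(-1)^j}{j!}(-k)_j(-k-\alpha-s)_j\,x^{k-j},\\
\int_0^\infty x^{k+j}\pi_k(x;s)\,\omega_s(x)\dd x=\e^{bs}\,\frac{(k+j)!}{j!}\,\Gamma(\alpha+s+k+j+1),\qquad j\geq0.
\end{gather*}
Let $\mathcal{C}[\varphi]=\sum_{j\geq0}z^{-j-1}\int_0^\infty x^j\varphi(x)\dd x$ be the formal Cauchy transform, and let $h=\Gamma(m)\Gamma(n)$. Since $\gamma(s)=\e^{bs}\Gamma(n+s)/\Gamma(n)$, the two formulas above give
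\begin{equation}\label{eq:M}
\mathbf{M}:=\begin{pmatrix}\pi_m(z;s)&\mathcal{C}[\pi_m\omega_s]/h\\ \pi_{m-1}(z;s)/\gamma\quad&\mathcal{C}[\pi_{m-1}\omega_s]/(h\gamma)\end{pmatrix}
=(\mathbf{I}+\G)\begin{pmatrix}z^m&0\\0&z^{-m}\end{pmatrix},
\end{equation}
where $\G=\sum_{a\geq0,k\geq1}\G_{a,k}s^az^{-k}$.

Now substitute $s=tz$. All entries become power series in $t$ whose coefficients are Laurent series in $1/z$. Denote by $[\,\cdot\,]_+$ the part with nonnegative powers of $z$, and by $[\,\cdot\,]_-$ the rest. Define row vectors
\begin{equation*}
\mathbf{v}_0=(1,0),\qquad \mathbf{v}_q=[\mathbf{v}_{q-1}\G]_+,\qquad \mathbf{v}=\sum_{q\geq0}(-1)^q\mathbf{v}_q.
\end{equation*}
Each monomial of $\mathbf{v}_q$ has degree $\sum a_i\geq\sum k_i\geq q$ in $t$. Thus $\mathbf v$ is a well-defined series in $t$ with coefficients polynomial in $z$. By construction,
\begin{equation}\label{eq:v}
\mathbf{v}(\mathbf{I}+\G)=(1,0)+[\mathbf{v}\G]_-.
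\end{equation}
By~(\ref{eq:M}) and~(\ref{eq:v}), the first component $\Pi(z)=(\mathbf{vM})_1$ is a monic polynomial of degree $m$, and the second component $(\mathbf{vM})_2$ is $O(z^{-m-1})$.

The identity $[z^j\mathcal{C}[\varphi]]_-=\mathcal{C}[x^j\varphi]$, applied at each order in $t$ to the definition of $\mathbf M$, shows that
\begin{equation*}
h\,[(\mathbf{vM})_2]_-=\mathcal{C}\left[\Pi(x)\,\omega_{tx}(x)\right].
\end{equation*}
Consequently $\int_0^\infty x^j\Pi(x)\omega_{tx}(x)\dd x=0$ for $0\leq j<m$. These conditions determine a monic polynomial of degree $m$ uniquely, because the moment matrix is invertible at $t=0$. Heine's formula~\cite{Forrester} then gives $\Pi(z)=\langle\prod_i(z-\theta_i)\rangle_t$. Comparing coefficients of $z^{m-1}$, we obtain
\begin{equation*}
\langle r\rangle_t=-[z^{-1}](\mathbf{v}\G)_1=\sum_{q\geq1}(-1)^q\,[z^{-1}](\mathbf{v}_{q-1}\G)_1.
\end{equation*}
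The nested projections impose exactly the inequalities in~(\ref{eq:R}). This proves~(\ref{eq:goal}) and Theorem~\ref{th:exact}.

For example, the sums $R_0$, $R_1$, $R_2$ have one, two, and six terms, and they yield
\begin{equation*}
K_1=Ny+\tfrac12m(m+1),\qquad K_2=N(m+n)\psi_1(n)+Ny^2+m(m+2n+1)y+\tfrac12m(m+1).
\end{equation*}
The case $l=1$ of~(\ref{eq:exact}) is~(\ref{eq:page}), and minimizing the case $l=2$ over $y$ gives~(\ref{eq:vpo}).

\section{Asymptotics of the Cumulants}\label{sec:asym}
Let $\eta(x)=x\ln x-x+1$ and $D=\ln m-S$, and introduce
\begin{equation}\label{eq:H}
H=n\sum_{i=1}^m\eta(\theta_i/n)=T-(1+\ln n)\,r+N=rD+N\eta(r/N).
\end{equation}
For $i+j\geq1$, denote by $\kappa_{ij}$ the joint cumulant of $i$ copies of $H$ and $j$ copies of $r$.

\subsection{From Fixed $m$ to All $m$}
We first show that there are polynomials $p_{ij}$ with
\begin{equation}\label{eq:unif}
\kappa_{ij}/N=p_{ij}(c)+O(n^{-2})\qquad\text{uniformly in }1\leq m\leq n.
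\end{equation}
The entries of $\G_{a,k}$ have degree at most $k$ in $m$, so $K_l$ has degree at most $l+1$. Extracting powers of $b$ in~(\ref{eq:KT}), we find that
\begin{equation}\label{eq:poly}
\kappa_{ij}=\sum_{k=0}^{i+j+1}m^k\phi_k(n),\qquad 1\leq m\leq n,
\end{equation}
for some functions $\phi_k$. This will carry an expansion at fixed $m$ all the way to $m=n$.

Wick's theorem gives the genus expansion (see, e.g.,~\cite{MN})
\begin{equation}\label{eq:wick}
\kappa\left(\tr\W^{k_1},\dots,\tr\W^{k_l}\right)=\sum_\sigma m^{\#\sigma}\,n^{\#(\sigma^{-1}\sigma_0)}.
\end{equation}
Here $\sigma_0$ is a fixed permutation with cycle lengths $k_1,\dots,k_l$, the symbol $\#$ counts cycles, and $\sigma$ runs over the permutations that generate a transitive group together with $\sigma_0$. In each term, $\#\sigma+\#(\sigma^{-1}\sigma_0)+l=\sum k_i+2-2h$ for an integer $h\geq0$.

Let $\eta_M$ be the Taylor polynomial of $\eta$ at $1$ of degree $M\geq2$, and define $H_M$ and $\kappa_{ij}^M$ by using it in place of $\eta$. By~(\ref{eq:wick}), $\kappa_{ij}^M$ is a finite sum
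\begin{equation*}
\kappa_{ij}^M=N\sum_{h,k\geq0}\beta^M_{hk}\,c^kn^{-2h}.
\end{equation*}
On $[0,\infty)$ we have $|\eta(x)-\eta_M(x)|\leq C_M|x-1|^{M+1}$. For fixed $m$, we also have $\theta_i/n-1=O(n^{-1/2})$ in every $L^p$. Hence $H=O(1)$, $H-H_M=O(n^{(1-M)/2})$, and $r=O(n)$ in every $L^p$, so that $\kappa_{ij}-\kappa_{ij}^M=O(n^{j+(1-M)/2})$. Since this holds for every fixed $m$, each $\beta_{hk}^M$ takes a constant value $\beta_{hk}$ for large $M$, and
\begin{equation}\label{eq:fixedm}
\kappa_{ij}\sim\sum_{h,k\geq0}\beta_{hk}\,m^{k+1}n^{1-k-2h},\qquad m\text{ fixed},\quad n\to\infty.
\end{equation}

By interpolation in~(\ref{eq:poly}), each $\phi_k(n)$ is a fixed linear combination of the values of $\kappa_{ij}$ at $m=1,\dots,i+j+2$. It therefore has an asymptotic series in $1/n$. Comparing with~(\ref{eq:fixedm}) for every $m$ gives $\phi_0\sim0$, $\phi_{k+1}\sim\sum_h\beta_{hk}n^{1-k-2h}$, and $\beta_{hk}=0$ for $k>i+j$. Inserting these finitely many series into~(\ref{eq:poly}) proves~(\ref{eq:unif}), with $p_{ij}(c)=\sum_k\beta_{0k}c^k$.

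\subsection{Return to the Fixed-Trace Ensemble}
By~(\ref{eq:H}), $D=F(U)$, where
\begin{equation*}
U=(H/N,\;r/N),\qquad F(u_1,u_2)=\frac{u_1-\eta(u_2)}{u_2}.
\end{equation*}
By~(\ref{eq:unif}), $\E U$ is bounded and the joint cumulants of $U$ of order $k$ are $O(N^{1-k})$. Hence $U-\E U=O(N^{-1/2})$ in every $L^p$. The event $|r/N-1|>1/2$ has probability smaller than any power of $1/N$, and $0\leq D\leq\ln N$. We may therefore replace $F$ by a Taylor polynomial at $\E U$ of high enough degree, at the cost of an error in $\kappa_l[D]$ below any prescribed power of $1/N$.

Now apply the Leonov-Shiryaev formula for cumulants of products~\cite{LS}, as in the classical delta method. It expresses $\kappa_l[D]$ as a sum over connected bipartite multigraphs. These have $l$ labelled vertices carrying derivatives of $F$, and further vertices, of degree at least two, carrying joint cumulants of $U$. A cumulant vertex of degree $k$ contributes $N^{1-k}$ times one of the numbers $\kappa_{ij}/N$. A graph with $h$ independent cycles thus carries the power $N^{1-l-h}$, and there are finitely many graphs for each $h$. The derivatives of $F$ at $\E U=(\kappa_{10}/N,1)$ are affine in $\kappa_{10}/N$. Using~(\ref{eq:unif}), we obtain polynomials $A_l$ and $\tilde A_l$, coming from $h=0$ and $h=1$, such that
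\begin{equation*}
\kappa_l[ND]=NA_l(c)+\tilde A_l(c)+O(Nn^{-2}+N^{-1})=NA_l(c)+\tilde A_l(0)+O(c).
\end{equation*}

For $m=1$ we have $D=0$. Letting $n\to\infty$ in that case forces $A_l(0)=0$ and $\tilde A_l(0)=-A_l'(0)$. Thus $A_l(c)/c$ is a polynomial, and since $Nc=m^2$,
\begin{equation*}
\kappa_l[ND]=(m^2-1)\,\frac{A_l(c)}{c}+O(c).
\end{equation*}
This is~(\ref{eq:asym}), provided that $A_l=cP_l$.

To identify $A_l$, let $\Lambda(t,b)=\sum_{i+j\geq1} p_{ij}(c)\,t^ib^j/(i!\,j!)$. Root each tree at the vertex labelled $1$ and decompose it into branches. The branches at an $F$-vertex shift the argument of $F$, and those at a cumulant vertex shift the argument of $\Lambda$. As formal series in $\tau$, this gives
\begin{equation}\label{eq:tree}
d:=\sum_{l\geq1}A_l\frac{\tau^{l-1}}{(l-1)!}=F(u),\qquad u=\nabla\Lambda(t,b),\qquad (t,b)=\tau\nabla F(u).
\end{equation}

\subsection{Calculation of the Leading Coefficients}
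Since $A_l$ is a polynomial, we may assume $0<c<1$.

\subsubsection{Calculating $\nabla\Lambda$}
We use the standard one-interval solution of planar matrix models~\cite{BIPZ}. The same solution underlies the Coulomb gas analyses of the entropy in~\cite{NMV,Facchi}. Put
\begin{equation*}
Q(x)=1-b-\frac{1-c}{x}-t\eta'(x),\qquad x(z)=\frac{(z+z_1)(z+z_2)}{z},\qquad v=z_1z_2.
\end{equation*}
For a function $\varphi$, let $\varphi_j=[z^j]\varphi(x(z))$, expanded on the circle $|z|^2=v$. The symmetry $x(v/z)=x(z)$ gives $\varphi_{-j}=v^j\varphi_j$. For $0<z_2<z_1$,
\begin{equation}\label{eq:coef}
(1/x)_{-j}=\frac{(-z_2)^j}{z_1-z_2}\ \ (j\geq0),\qquad(\ln x)_0=\ln z_1,\qquad(\ln x)_{-j}=-\frac{(-z_2)^j}{j}\ \ (j\geq1).
\end{equation}
Determine $z_1$ and $z_2$ by
\begin{equation}\label{eq:end}
Q_0=0,\qquad Q_{-1}=c.
\end{equation}
At $t=b=0$ the solution is $(z_1,z_2)=(1,c)$, and by~(\ref{eq:coef}) the Jacobian there is nonzero. The solution is therefore analytic in $(t,b,c)$ near $\{(0,0)\}\times[0,1)$. Near $c=0$ one uses a fixed small circle in $z$ to define the coefficients.

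As a function of $x$, the series $\sum_{j\geq1}Q_{-j}z^{-j}$, $|z|^2>v$, is bounded and analytic off an interval. It behaves as $c/x$ at infinity, and its two boundary values on the interval add up to $Q$. It is thus $c$ times the Cauchy transform of a measure $\mu$ of mass one, which satisfies
\begin{gather}
c\,\mu(\varphi)=\sum_{j\geq1}Q_{-j}\left(\varphi_{j-1}-v\varphi_{j+1}\right),\label{eq:mu}\\
\mu(x^kQ)=c\sum_{j=0}^{k-1}\mu(x^j)\,\mu(x^{k-1-j}),\qquad k\geq1.\label{eq:loop}
\end{gather}
The first identity is a residue calculation. The second follows on integrating the boundary relation against $x^k\mu$. We claim that, as Taylor series in $(t,b)$,
\begin{equation}\label{eq:grad}
\nabla\Lambda=\big(\mu(\eta),\,\mu(x)\big).
\end{equation}

First replace $\eta$ by $\eta_M$ throughout. Let $\hat\mu(x^k)$ be the coefficientwise limit, as $n\to\infty$ and $m/n\to c$, of the mean of $m^{-1}\tr(\W/n)^k$ under the formal tilt $\e^{tH_M+br}$. By~(\ref{eq:wick}) this limit exists, and the covariances of such normalized traces tend to zero. Integration by parts in $\bm\theta$ then shows that $\hat\mu$ satisfies~(\ref{eq:loop}). Together with mass one, the equations~(\ref{eq:loop}) determine all moments, by induction on the order in $(t,b)$ and then on $k$. So $\hat\mu=\mu$, which is~(\ref{eq:grad}) for $\eta_M$.

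Next let $M\to\infty$. A term $(x-1)^M$ in $\varphi$ affects $\varphi_j$, $j\geq0$, only at order at least $(M-j)/2$ in $(z_1-1,z_2)$. By~(\ref{eq:end}) and~(\ref{eq:mu}), each Taylor coefficient of $c\mu(\eta)$ and $c\mu(x)$ at $t=b=c=0$ therefore involves only finitely many Taylor coefficients of $\eta$ at $1$. The coefficients $\beta^M_{0k}$ also stabilize. Hence~(\ref{eq:grad}) holds as a series in $(t,b,c)$, and by analyticity for every $c\in(0,1)$.

\subsubsection{Calculating $A_l$}
By~(\ref{eq:grad}), the case $k=1$ of~(\ref{eq:loop}) reads $(1-b)u_2-t(u_1+u_2-1)=1$. Inserting $t=\tau/u_2$ and $b=-t\,(F(u)+\ln u_2)$ from~(\ref{eq:tree}) reduces it to $u_2=1$. Hence $(t,b)=(\tau,-\tau d)$.

Put $L=(1-c)/(z_1-z_2)$. By~(\ref{eq:coef}), the conditions~(\ref{eq:end}) and $c=c\mu(x)=(z_1+z_2)c+Q_{-2}$ become
\begin{equation*}
\tau d=L-1+\tau\ln z_1,\qquad z_2(L-\tau)=c,\qquad c\,(z_1-1)=\tau z_2^2/2.
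\end{equation*}
With $w=\tau z_2/c$, the second equation gives $z_2L=c(1+w)$ and so $z_1L=1+cw$. The third then gives $L=1+cw(1-w)/2$, as in~(\ref{eq:P}). Therefore
\begin{equation*}
\tau=\frac{wL}{1+w},\qquad d=\ln\frac{1+cw}{L}+\frac{c\,(1-w^2)}{2L},
\end{equation*}
and differentiation yields
\begin{equation}\label{eq:der}
\tau'(w)=\frac{1+cw-cw^2-cw^3}{(1+w)^2},\qquad\frac{d'(w)}{c}=\frac{(2-c+cw)(1+cw-cw^2-cw^3)}{4(1+cw)L^2}.
\end{equation}
Lagrange inversion gives $A_l=(l-2)!\,[w^{l-2}]\,d'(w)\,((1+w)/L)^{l-1}=cP_l$ for $l\geq2$.

\subsubsection{Positivity of $P_l$}
Let $a=c/2$ and $\zeta=w/(1+aw)$. Then $\zeta=\tau\,\Omega(\zeta)$, where
\begin{align*}
\Omega(\zeta)&=\frac{(1+(1-a)\zeta)(1-a\zeta)^2}{1-a\zeta-a\zeta^2}\\
&=1+(1-c)\zeta+a^2\zeta^2+a(1-a)\zeta^3+\frac{a^2\zeta^4(1+(1-a)\zeta)}{1-a\zeta-a\zeta^2}.
\end{align*}
For $0\leq c\leq1$ this series has nonnegative coefficients, and hence so does $\zeta=\tau+\cdots$. By~(\ref{eq:der}),
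\begin{equation*}
\sum_{l\geq2}P_l(c)\frac{\tau^{l-2}}{(l-2)!}=\frac{d'(w)}{c\,\tau'(w)}=\frac{\Omega(\zeta)^2}{4}\left(\frac{1}{(1-a\zeta)^2}+\frac{1-c}{1-a^2\zeta^2}\right).
\end{equation*}
The right side dominates $\frac14(1-a\tau)^{-2}$ coefficientwise, so $P_l(c)>0$ for $0<c\leq1$. Finally, $P_l(0)=(l-1)!/2$ by~(\ref{eq:P}). Theorem~\ref{th:asym} is proved.

\section{Gaussian Approximation and Tails}\label{sec:gauss}
From now on $m\geq2$. Write $\bar D=\E D$, $Z=N(D-\bar D)$, and $\sigma=\|Z\|_2$, so that $X=-Z/\sigma$. Theorem~\ref{th:asym} gives $\|Z\|_p\leq C_p\,m$ for each fixed $p$. It also gives $\sigma\gtrsim m$ for large $N$, and the finitely many other pairs $(m,n)$ only affect the constant.

Equip $m\times n$ matrices with the inner product $\langle\mathbf A,\mathbf A'\rangle=\operatorname{Re}\tr\mathbf A^{\dag}\mathbf A'$, and denote Schatten norms by $|\cdot|_k$. By~(\ref{eq:H}), the linear statistic $J=H-\bar Dr$ satisfies
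\begin{equation}\label{eq:J}
J=\frac{r}{N}Z+N\eta(r/N),\qquad\nabla J=2\B,\qquad\B(\Y)=\left(\ln(\W/n)-\bar D\right)\Y.
\end{equation}
The functions $Z$, $J$, and $\B$ are smooth off the rank-deficient matrices, which form an algebraic set of real codimension at least two. With the bounds below, they therefore lie in the Gaussian Sobolev spaces needed.

\subsection{Rate of Convergence}
\subsubsection{Upper bound}
We follow Chatterjee's combination of Stein's method with the Poincar\'e inequality~\cite{Chatterjee}. The operator norm of the Hessian would cost a logarithm when $m=n$, so we use the Schatten bound~(\ref{eq:A4}) instead. We may assume $m\geq10$.

Let $\Y_q=q\Y+\sqrt{1-q^2}\,\Y'$, where $\Y'$ is an independent copy of $\Y$. For Lipschitz $\varphi$, the independence of $r$ and $Z$ and the Gaussian covariance identity~\cite{Chatterjee,NP} give
\begin{equation}\label{eq:stein}
\E[Z\varphi(Z)]=\operatorname{Cov}(J,\varphi(Z))=\E[\Theta\,\varphi'(Z)],\qquad\Theta=\int_0^1\langle\nabla Z(\Y),\B(\Y_q)\rangle\dd q.
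\end{equation}
In particular, $\E\Theta=\sigma^2$. Differentiating~(\ref{eq:J}), we get
\begin{equation*}
\nabla Z=\frac{2N}{r}\left(\B-\Big(\frac ZN+\ln\frac rN\Big)\Y\right).
\end{equation*}
Here $|\Y|_2=\sqrt r$, and each of $N/r-1$, $\ln(r/N)$, and $Z/N$ is $O(N^{-1/2})$ in $L^{16}$. By~(\ref{eq:A5}), $|\B|_2$ is $O(m)$ in $L^8$. Since $m\leq\sqrt N$, it follows that $|\nabla Z-2\B|_2$ is $O(1)$ in $L^4$. Thus $\Theta$ differs from $2\int_0^1\langle\B(\Y),\B(\Y_q)\rangle\dd q$ by $O(m)$ in $L^2$.

The derivative $\B'$ is self-adjoint, and $(\Y,\Y_q)$ is an exchangeable pair. The Poincar\'e inequality in $(\Y,\Y')$, followed by~(\ref{eq:A4}), the Cauchy-Schwarz inequality, and~(\ref{eq:A3}), gives
\begin{equation*}
\operatorname{Var}\langle\B(\Y),\B(\Y_q)\rangle\lesssim\E\left|\B'(\Y)[\B(\Y_q)]\right|_2^2\lesssim m^{1/2}\,m^{3/2}=m^2.
\end{equation*}
Therefore
\begin{equation}\label{eq:ker}
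\|\Theta/\sigma^2-1\|_2\lesssim1/m.
\end{equation}
Since $Z$ has a density, (\ref{eq:stein}) implies Stein's bound $d_{\rm TV}(X,\mathcal N(0,1))\leq2\,\E|\Theta/\sigma^2-1|$, see~\cite{NP}. This is the upper bound of Theorem~\ref{th:BE}.

\subsubsection{Lower bound}
Let $\Delta(x)=\Pb(X\leq x)-\Phi(x)$. The function
\begin{equation*}
\varphi_x(u)=\sqrt{2\pi}\,\e^{u^2/2}\,\Phi(\min\{u,x\})\left(1-\Phi(\max\{u,x\})\right)
\end{equation*}
solves $\varphi_x'(u)-u\varphi_x(u)=1_{u\leq x}-\Phi(x)$. Hence $\Delta(x)=\E[(1-\Theta/\sigma^2)\varphi_x'(X)]$. One has $|\varphi_x'|\leq1$ everywhere, and the explicit form shows that $|\varphi_x'(u)|\lesssim\e^{-x^2/4}$ for $|u|\leq|x|/2$. By~(\ref{eq:ker}) and $\E X^8\lesssim1$,
\begin{equation*}
|\Delta(x)|\lesssim\frac1m\left(\e^{-x^2/4}+\Pb(|X|>|x|/2)^{1/2}\right)\lesssim\frac{1}{mx^4}.
\end{equation*}
Consequently, for every $M\geq1$,
\begin{equation*}
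|\E X^3|=3\left|\int x^2\Delta(x)\dd x\right|\leq2M^3\sup|\Delta|+\frac{C}{mM}.
\end{equation*}
For large $N$, Theorem~\ref{th:asym} gives $|\E X^3|\gtrsim1/m$. Choosing $M$ to be a large constant yields $\sup|\Delta|\gtrsim1/m$. For the finitely many remaining pairs $(m,n)$, we have $\sup|\Delta|>0$ because $X$ is bounded. Theorem~\ref{th:BE} is proved.

\subsection{Moments of Growing Order}
Theorem~\ref{th:Lp} asserts that $\|Z\|_p\asymp m\sqrt p+p\ln(2+p/n)$ for $2\leq p\leq N$.

\subsubsection{Upper bound}
By~(\ref{eq:J}), $Z=\E[J-\E J\,|\,Z]$. Jensen's inequality and the Maurey-Pisier inequality~\cite{Pisier} give
\begin{equation*}
\|Z\|_p\leq\|J-\E J\|_p\lesssim\sqrt p\;\big\||\nabla J|_2\big\|_p,
\end{equation*}
and the upper bound follows from~(\ref{eq:A5}).

\subsubsection{Lower bound from contracting the spectrum}
We show that
\begin{equation}\label{eq:low1}
\|Z\|_p\gtrsim m\min\{\sqrt p,m\}.
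\end{equation}
Since $\sigma\gtrsim m$ and the norms increase with $p$, it suffices to treat $p_0\leq p\leq m^2/4$ for a large constant $p_0$. In particular, $m$ is large.

Put $\xi_i=\theta_i/n-1$ and $\theta_i'=\theta_i/(1+\epsilon\xi_i)$ for $0\leq\epsilon\leq1/2$. Then
\begin{equation*}
\theta_i'-\theta_j'=\frac{(1-\epsilon)(\theta_i-\theta_j)}{(1+\epsilon\xi_i)(1+\epsilon\xi_j)}.
\end{equation*}
The relative entropy of the law of $\bm\theta'$ with respect to $g$ is therefore
\begin{equation*}
\mathcal{K}=-m^2\ln(1-\epsilon)+\E\sum_i\Big((m+n)\ln(1+\epsilon\xi_i)-\frac{\epsilon\theta_i\xi_i}{1+\epsilon\xi_i}\Big).
\end{equation*}
By~(\ref{eq:A1}), $\E\sum\xi_i=0$, $\E\sum\theta_i\xi_i=m^2$, and $\E\sum\theta_i\xi_i^2\leq3m^2$. Using $\ln(1+x)\leq x$ and $x/(1+x)\geq x-2x^2$ for $x\geq-1/2$, we obtain $\mathcal K\leq7\epsilon^2m^2$.

With $\lambda_i'=\theta_i'/\sum_j\theta_j'$, direct differentiation gives
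\begin{equation}\label{eq:flow}
-\frac{\partial D(\bm\theta')}{\partial\epsilon}=\frac{1}{n(1-\epsilon)}\sum_{i<j}\lambda_i'\lambda_j'\,(\theta_i'-\theta_j')(\ln\theta_i'-\ln\theta_j').
\end{equation}
Every term of the sum is nonnegative. Whenever $m\to\infty$ and $c$ converges in $[0,1]$, the empirical law of $\xi_i/\sqrt c$ converges in probability to a rescaled Marchenko-Pastur law, or to the semicircle law if $c\to0$~\cite{MP}. These limits have densities uniformly bounded below on $[0,1]$. By compactness in $c$, for large $m$ the following all hold with probability at least $1/2$: each of $[0,1/3]$ and $[2/3,1]$ contains $\gtrsim m$ of the numbers $\xi_i/\sqrt c$, and $r\leq2N$, and $Z\leq2\sigma$.

On this event, $\gtrsim m^2$ pairs in~(\ref{eq:flow}) satisfy $\lambda_i',\lambda_j'\gtrsim1/m$, $\theta_i',\theta_j'\in[n,2n]$, and $|\theta_i'-\theta_j'|\gtrsim n\sqrt c$, for every $\epsilon\leq1/2$. So~(\ref{eq:flow}) is $\gtrsim c$, and $Z(\bm\theta')\leq2\sigma-\epsilon m^2/C$.

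Take $\epsilon=\sqrt p/m$. For large $p_0$, the event $\{Z\leq-m\sqrt p/(2C)\}$ has probability at least $1/2$ under the law of $\bm\theta'$. By the entropy inequality, its probability under $g$ is at least $\e^{-2(\mathcal K+\ln2)}\geq\e^{-15p}$. This proves~(\ref{eq:low1}).

\subsubsection{Lower bound from one large row}
Let $\chi=mW_{11}/r$, so that $\chi/m$ has the beta law with parameters $n$ and $N-n$. The last $m-1$ rows of $\Y$, after normalization, form a random pure state of dimensions $(m-1,n)$ that is independent of $\chi$. Let $D'$ be the analogue of $D$ for this state.

Deleting the off-diagonal blocks of a density matrix does not decrease its entropy. For the blocks of sizes $1$ and $m-1$, this gives $D\geq\eta(\chi)/m+(1-\chi/m)D'$. By~(\ref{eq:page}), $\bar D-\E D'=O(1/n)$, and by~(\ref{eq:A2}), $\E D'\leq c$. Hence
\begin{equation}\label{eq:cond}
\E[Z\,|\,\chi]\geq n\eta(\chi)-m\chi-Cm.
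\end{equation}

The density of $\chi$ at $1+x$ is proportional to $(1+x)^{n-1}(1-x/(m-1))^{N-n-1}$. By Stirling's formula it is $\asymp\sqrt n$ at $x=0$. It is therefore $\gtrsim\sqrt n\,\e^{-2n\min\{x,x^2\}}$ for $0\leq x\leq(m-1)/2$.

Take $x_0=\frac18\max\{\sqrt{p/n},\,p/n\}$, so that $2x_0\leq(m-1)/2$. The event $x_0\leq\chi-1\leq2x_0$ has probability $\gtrsim\e^{-2p}$. On it, $n\eta(\chi)\gtrsim p\ln(2+p/n)$ and $\chi\lesssim\sqrt p$. Thus~(\ref{eq:cond}) and Jensen's inequality give
\begin{equation}\label{eq:low2}
p\ln(2+p/n)\lesssim\|Z\|_p+m\sqrt p.
\end{equation}
If $p/m^2$ exceeds a large constant, the term $m\sqrt p$ is absorbed by the left side of~(\ref{eq:low2}). Otherwise $m\sqrt p\lesssim\|Z\|_p$ by~(\ref{eq:low1}). In both cases $m\sqrt p+p\ln(2+p/n)\lesssim\|Z\|_p$, and Theorem~\ref{th:Lp} is proved.

\appendix*
\section{Estimates Used in Section~\ref{sec:gauss}}
Write $\ell_i=\ln(\theta_i/n)$. For $m\leq n$, $p\geq2$, and every $m\times n$ matrix $\mathbf E$,
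\begin{gather}
\E\tr(\W-n)^k=0,\ \ m^2n,\ \ N(m^2+1),\ \ N(m^3+2m^2n+5m+n)\quad(k=1,2,3,4),\label{eq:A1}\\
0\leq\bar D\leq c,\label{eq:A2}\\
\E|\B|_4^4\lesssim m^3,\qquad\E\sum_i\ell_i^4\lesssim m,\label{eq:A3}\\
\left|\B'(\Y)[\mathbf E]\right|_2\lesssim\Big(m+\sum_i\ell_i^4\Big)^{1/4}|\mathbf E|_4,\label{eq:A4}\\
\big\||\B|_2\big\|_p\lesssim m+\sqrt p\,\ln(2+p/n).\label{eq:A5}
\end{gather}

\subsubsection*{Proofs of the Estimates}
The values~(\ref{eq:A1}) follow from~(\ref{eq:wick}). Since $0\leq\eta(x)\leq(x-1)^2$, they give $N\bar D\leq\E H\leq m^2$, which is~(\ref{eq:A2}). We will use the logarithmic mean inequality
\begin{equation}\label{eq:lm}
0<\frac{\ln x-\ln x'}{x-x'}\leq\frac{1}{\sqrt{xx'}}.
\end{equation}
It implies $\sqrt{\theta_i}\,|\ell_i|\leq|\theta_i-n|/\sqrt n$. The singular values of $\B$ are $\sqrt{\theta_i}\,|\ell_i-\bar D|$, so the first bound in~(\ref{eq:A3}) follows from~(\ref{eq:A1}) and~(\ref{eq:A2}).

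For the second bound, let $\Sigma=\sum_i(\theta_i+\epsilon)^{-1}$ with $\epsilon>0$. Integrating $\sum_i\partial_{\theta_i}\big(g\,\theta_i/(\theta_i+\epsilon)\big)$ gives
\begin{equation*}
\epsilon\,\E\Sigma^2+\alpha\,\E\Sigma=\E\sum_i\frac{\theta_i}{\theta_i+\epsilon}\leq m.
\end{equation*}
At most $2\epsilon\Sigma$ eigenvalues lie below $\epsilon$. Take $\epsilon=nx$ with $x\leq1$, and use the first term on the left if $m\geq n/2$ and the second otherwise. The expected number of $\theta_i\leq nx$ is then at most $4m\sqrt x$, so the negative $\ell_i$ contribute $O(m)$. The positive ones satisfy $\ell_i^4\lesssim\theta_i/n$ and also contribute $O(m)$.

To prove~(\ref{eq:A4}), we may take $\Y=(\operatorname{diag}(\sqrt{\theta_i}),0)$ by unitary invariance. Then
\begin{equation*}
\B'(\Y)[\mathbf E]_{ij}=(\ell_i-\bar D)E_{ij}+\frac{\ell_i-\ell_j}{\theta_i-\theta_j}\left(\theta_jE_{ij}+\sqrt{\theta_i\theta_j}\;\overline{E_{ji}}\right),
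\end{equation*}
where the second term is absent for $j>m$, and the quotient means $1/\theta_i$ for $i=j$. By~(\ref{eq:lm}), the coefficients of $E_{ij}$ and $\overline{E_{ji}}$ in the second term are at most $1+|\ell_i|+|\ell_j|$ and $1$, respectively. H\"older's inequality for Schatten norms now gives~(\ref{eq:A4}).

For~(\ref{eq:A5}), fix an absolute constant $C_0\geq1$ such that $\max_i\theta_i\leq C_0^2n$ with probability at least $1/2$~\cite{Vershynin}. Put
\begin{equation*}
\delta_1=\Big(\sum_i(\sqrt{\theta_i}-\sqrt n)^2\Big)^{1/2},\qquad\delta_2=\Big(\sum_i(\sqrt{\theta_i}-C_0\sqrt n)_+^2\Big)^{1/2}.
\end{equation*}
Both are $1$-Lipschitz functions of $\Y$, since the vector of ordered singular values is. Moreover, $\E\delta_1^2\leq m^2$ by~(\ref{eq:A1}), and $\delta_2$ has median zero. Gaussian concentration~\cite{Vershynin} gives $\|\delta_1\|_p\lesssim m+\sqrt p$ and $\|\delta_2\|_{2p}\lesssim\sqrt p$. Separating the singular values of $\Y$ below and above $2C_0\sqrt n$, and using $\bar D\,|\Y|_2\leq m+\delta_1$, we find
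\begin{equation*}
|\B|_2\lesssim m+\delta_1+\delta_2\ln\left(2+\delta_2/\sqrt n\right).
\end{equation*}
The logarithm is at most $\ln(2+\sqrt{p/n})+\delta_2/\sqrt p$, and~(\ref{eq:A5}) follows.

\begin{thebibliography}{99}
\bibitem{Page} D.~N.~Page, Phys. Rev. Lett. \textbf{71}, 1291 (1993).
\bibitem{Mean} S.~K.~Foong and S.~Kanno, Phys. Rev. Lett. \textbf{72}, 1148 (1994); J.~S\'anchez-Ruiz, Phys. Rev. E \textbf{52}, 5653 (1995); S.~Sen, Phys. Rev. Lett. \textbf{77}, 1 (1996).
\bibitem{VPO} P.~Vivo, M.~P.~Pato, and G.~Oshanin, Phys. Rev. E \textbf{93}, 052106 (2016).
\bibitem{Wei17} L.~Wei, Phys. Rev. E \textbf{96}, 022106 (2017), arXiv:1706.08199.
\bibitem{BD} E.~Bianchi and P.~Don\`a, Phys. Rev. D \textbf{100}, 105010 (2019), arXiv:1904.08370.
\bibitem{Wei20} L.~Wei, J. Phys. A \textbf{53}, 075302 (2020), arXiv:1910.01199.
\bibitem{HWC} Y.~Huang, L.~Wei, and B.~Collaku, J. Phys. A \textbf{54}, 504003 (2021), arXiv:2107.10978.
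\bibitem{HW} Y.~Huang and L.~Wei, \emph{Cumulant structures of entanglement entropy}, arXiv:2502.05371.
\bibitem{HWWF} Y.~Huang, Linfeng Wei, Lu Wei, and P.~J.~Forrester, \emph{Difference equations of average entropies}, arXiv:2608.27829.
\bibitem{LP} A.~Lytova and L.~Pastur, Ann. Probab. \textbf{37}, 1778 (2009).
\bibitem{HLW} P.~Hayden, D.~W.~Leung, and A.~Winter, Commun. Math. Phys. \textbf{265}, 95 (2006).
\bibitem{FIK} A.~S.~Fokas, A.~R.~Its, and A.~V.~Kitaev, Commun. Math. Phys. \textbf{147}, 395 (1992).
\bibitem{GGR} M.~Gisonni, T.~Grava, and G.~Ruzza, \emph{Laguerre ensemble: correlators, Hurwitz numbers and Hodge integrals}, arXiv:1912.00525.
\bibitem{Forrester} P.~J.~Forrester, \emph{Log-Gases and Random Matrices} (Princeton University Press, 2010).
\bibitem{MN} J.~A.~Mingo and A.~Nica, Int. Math. Res. Not. \textbf{2004}, 1413 (2004).
\bibitem{LS} V.~P.~Leonov and A.~N.~Shiryaev, Theory Probab. Appl. \textbf{4}, 319 (1959).
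\bibitem{BIPZ} E.~Br\'ezin, C.~Itzykson, G.~Parisi, and J.-B.~Zuber, Commun. Math. Phys. \textbf{59}, 35 (1978).
\bibitem{NMV} C.~Nadal, S.~N.~Majumdar, and M.~Vergassola, J. Stat. Phys. \textbf{142}, 403 (2011).
\bibitem{Facchi} P.~Facchi, G.~Florio, G.~Parisi, S.~Pascazio, and K.~Yuasa, Phys. Rev. A \textbf{87}, 052324 (2013).
\bibitem{Chatterjee} S.~Chatterjee, Probab. Theory Relat. Fields \textbf{143}, 1 (2009).
\bibitem{NP} I.~Nourdin and G.~Peccati, \emph{Normal Approximations with Malliavin Calculus} (Cambridge University Press, 2012).
\bibitem{Pisier} G.~Pisier, in \emph{Probability and Analysis}, Lecture Notes in Math. \textbf{1206} (Springer, 1986), p.~167.
\bibitem{MP} V.~A.~Marchenko and L.~A.~Pastur, Math. USSR Sb. \textbf{1}, 457 (1967); Z.~D.~Bai and Y.~Q.~Yin, Ann. Probab. \textbf{16}, 863 (1988).
\bibitem{Vershynin} R.~Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018).
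\end{thebibliography}

\end{document}
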